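\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Res}{Res}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Om}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}

\begin{document}

\title[Local abelian varieties of modular forms]{Abelian varieties attached locally to a modular form over an imaginary quadratic field}
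\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bianchi modular forms, abelian varieties, Galois representations}
\subjclass[2020]{Primary: 11F80; Secondary: 11G10}

\begin{abstract}
A weight two newform over an imaginary quadratic field is expected to come from an abelian variety with real or quaternionic multiplication. For trivial central character we prove the local form of this conjecture. At every finite place outside an explicit set of density zero, one abelian variety over the completion realizes all the $\lambda$-adic representations of the form, including those at the residue characteristic. If the form is square-integrable at one finite place, its representations are defined over the completions of the Hecke field and real multiplication suffices. Both results hold over all totally real and CM fields. We deduce a non-vanishing theorem for Hecke eigenvalues at inert primes. The global conjecture is not proved.
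\end{abstract}

\maketitle

\section{Introduction}

Dieulefait, Guerberoff and Pacetti \cite{DGP} showed how to prove that a given elliptic curve over an imaginary quadratic field matches a given automorphic form. Since then Caraiani and Newton \cite{CN} have proved modularity of all elliptic curves over many such fields, and the preprint \cite{OAI} treats all of them. The converse is open. Following Cremona \cite{Cre} and Taylor \cite{Tay}, a weight two newform with trivial central character and Hecke field $E$ should come from an abelian variety of dimension $[E:\Q]$ with multiplication by $E$, or from one of dimension $2[E:\Q]$ with quaternionic multiplication. The second, ``fake'', case does occur \cite{Cre,Sch19,CDPSV}. No general construction is known. Even over totally real fields the general case is known only under a conjecture on Hodge classes \cite{Bla04}.

We fall short of this conjecture. What we prove is that the abelian variety exists over the completions of the field, and that a single square-integrable local component excludes the fake case on the Galois side. The main recent input is the theorem of A'Campo, Hevesi, Thorne and Whitmore \cite{AHTW} that automorphic Galois representations are de Rham.

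The method combines Honda--Tate theory with Serre--Tate lifting. It follows Volkov \cite{Vol}, who characterized the $p$-adic Tate modules of abelian varieties over $\Q_p$ with tame potential good reduction. The treatment of endomorphisms follows Kottwitz \cite{Kot}. Thorne \cite{Tho} has recently constructed abelian varieties over local fields whose Tate modules approximate a given ordinary $p$-adic representation. Here the match is exact, holds for all $\lambda$ at once, and keeps the coefficient field.

Section 2 states the results. Section 3 recalls the Galois representations attached to modular forms, and Section 4 explains the lifting method. The proofs occupy Section 5, and Section 6 gives examples.

\section{Results}

Let $F$ be a totally real or CM field. Let $\pi$ be a cuspidal automorphic representation of $\GL_2(\mathbb A_F)$ of parallel weight two with trivial central character. Its Hecke field $E$ is totally real, of degree $d$ say. For each finite place $\lambda$ of $E$ there is an irreducible representation $\rho_\lambda:G_F\to\GL_2(\bar E_\lambda)$ with traces in $E_\lambda$ and cyclotomic determinant.

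\begin{notation}
The $E_\lambda$-span of $\rho_\lambda(G_F)$ is a quaternion algebra $\D_\lambda$ over $E_\lambda$. We write $\Sigma(\pi)$ for the set of $\lambda$ where it is a division algebra. Thus $\rho_\lambda$ can be realized over $E_\lambda$ if and only if $\lambda\notin\Sigma(\pi)$.

For a finite place $v$ of $F$, let $p$ be its residue characteristic, $q$ its norm and $W$ the Weil group of $F_v$. An element $w\in W$ acts on the residue field by $x\mapsto x^{q^{n(w)}}$. Let $(r_v,N_v)$ be the Frobenius-semisimple Weil--Deligne representation attached to $\pi_v$, normalized by $\det r_v(w)=q^{n(w)}$. At an unramified place, Frobenius has characteristic polynomial $X^2-a_vX+q$.

We write $B_p$ for the quaternion algebra over $\Q$ ramified at $p$ and $\infty$. Quaternion algebras may be split, and algebras act on abelian varieties and $p$-divisible groups up to isogeny.
\end{notation}

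\begin{defi}
The place $v$ is \emph{compatible} if $\WD(\rho_\lambda|_{G_{F_v}})\simeq(r_v,N_v)$ for every $\lambda$, without semisimplification.
\end{defi}

By Lemma \ref{compatible}, $v$ is compatible unless $\pi_v$ is special or $r_v$ is scalar. These possible exceptions have density zero.

\subsection{The local abelian varieties}

\begin{thm}\label{local}
Let $v$ be a compatible place. There are a totally indefinite quaternion algebra $D$ over $E$ and an abelian variety $A/F_v$ of dimension $2d$, with an action of $D$, such that
\[
V_\lambda(A)\otimes_{E_\lambda}\bar E_\lambda\simeq\rho_\lambda^{\oplus2}|_{G_{F_v}}\qquad\text{for every }\lambda.
\]
Any totally indefinite $D$ ramified exactly at $\Sigma(\pi)$ can be used. In particular, if $\Sigma(\pi)=\emptyset$, there is an abelian variety $A'/F_v$ of dimension $d$, with an action of $E$, such that $V_\lambda(A')\simeq\rho_\lambda|_{G_{F_v}}$ for every $\lambda$.
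\end{thm}

Compatibility is also necessary, because the Weil--Deligne representation of an abelian variety is Frobenius-semisimple and pure.

\subsection{The field of definition}

\begin{thm}\label{split}
If $F$ is totally real, or if $\pi$ is square-integrable at some finite place, then $\Sigma(\pi)=\emptyset$. This holds in particular if the level of $\pi$ is not the square of an ideal.
\end{thm}

\begin{thm}\label{algorithm}
Suppose that $F$ is imaginary quadratic, that $E=\Q$, and that $\pi$ is not of CM type. Then $\Sigma(\pi)$ is finite, and it can be computed from the level and finitely many Hecke eigenvalues.
\end{thm}

\begin{remark}
The global conjecture predicts that $\Sigma(\pi)$ has even cardinality, so that one algebra $D$ serves for all $v$. We do not prove this outside the cases of Theorem \ref{split}.
\end{remark}

\subsection{Consequences for Hecke eigenvalues}

\begin{cor}\label{lehmer}
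Let $v$ be a place of even residue degree where $\pi$ is unramified. Suppose that some $\lambda\mid p$ outside $\Sigma(\pi)$ has $[E_\lambda:\Q_p]$ odd. Then $a_v\neq0$ if $p\equiv1\pmod4$, and $a_v\neq\pm\sqrt q$ if $p\equiv1\pmod3$.
\end{cor}

For elliptic curves these are the restrictions of Waterhouse \cite{Wat}. The next result shows that no comparison of finitely many local components can separate a rational form with $\Sigma(\pi)=\emptyset$ from all elliptic curves.

\begin{cor}\label{finite}
Suppose that $E=\Q$ and $\Sigma(\pi)=\emptyset$. For every finite set $T$ of finite places, there is an elliptic curve over $F$ whose Weil--Deligne representation at each $v\in T$ is $(r_v,N_v)$.
\end{cor}

\section{The representations attached to $\pi$}

We use the following results. Over totally real fields the first two statements are older, and they also follow from the CM case by quadratic base change.

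\begin{thm}\label{known}
For each $\lambda\mid\ell$ there is a continuous semisimple representation $\rho_\lambda:G_F\to\GL_2(\bar E_\lambda)$ \cite{HLTT,Sch15}, and the following hold.
\begin{enumerate}[(1)]
\item At places above $\ell$ it is de Rham, and for each embedding its Hodge--Tate weights are those of $\Q_\ell\oplus\Q_\ell(1)$ \cite{AHTW}.
\item For every finite $v$, the semisimplification of the Weil group representation underlying $\WD(\rho_\lambda|_{G_{F_v}})$ is $r_v$ \cite{Var,AHTW}.
\item Every $\pi_v$ is tempered \cite{ACC,Bla06}.
\end{enumerate}
\end{thm}

By (1), a reducible $\rho_\lambda$ would be a sum of algebraic Hecke characters, contradicting cuspidality. The traces of $r_v$ lie in $E$. Statement (3) applies to all Galois conjugates of $\pi$. So if $\pi_v$ is not special, the eigenvalues of $r_v(w)$ have absolute value $q^{n(w)/2}$ under every complex embedding.

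\begin{lemma}\label{compatible}
If $\pi_v$ is not special and $r_v$ is not scalar, then $v$ is compatible. The remaining places have density zero.
\end{lemma}

\begin{proof}
Non-zero monodromy would force two Frobenius eigenvalues to have ratio $q$, which temperedness excludes. The unipotent part of Frobenius commutes with $r_v$. The commutant of a non-scalar semisimple two-dimensional representation contains no unipotent element other than $1$. This proves the first claim.

The representation $\rho_\lambda$ is irreducible with Hodge--Tate weights as in (1). Hence the Zariski closure of its image is $\GL_2$, or the normalizer of a maximal torus when $\pi$ is of CM type. The function $\Tr^2-4\det$ vanishes identically on no component of these groups. The second claim now follows from Chebotarev's theorem.
\end{proof}

Let $V_\lambda$ be $\D_\lambda$ with $G_F$ acting by left multiplication. Right multiplication, composed with the canonical involution, gives a commuting action of $\D_\lambda$. We have $V_\lambda\otimes_{E_\lambda}\bar E_\lambda\simeq\rho_\lambda^{\oplus 2}$.

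\section{Serre--Tate's method}

Let $k/\Q_p$ be a finite extension with Weil group $W$. Let $V$ be a potentially crystalline $\Q_p$-representation of $G_k$ whose Hodge--Tate weights are among those of $\Q_p\oplus\Q_p(1)$. By \cite[Corollary 2.2.6]{Kis06}, there are a finite Galois extension $L/k$ and a $p$-divisible group $G/\Om_L$ with $V|_{G_L}=V_p(G)$. Write $\G(V)$ for the geometric special fibre of $G$.

By Tate's full faithfulness theorem \cite{Tat67}, each $w\in W$ gives a quasi-isogeny $w^*G\to G$. Reducing it and composing with the relative $q^{n(w)}$-Frobenius, we get a homomorphism
\[
\iota:W\longrightarrow\End^0(\G(V))^\times.
\]
On the covariant Dieudonn\'e module, $\iota$ induces the Weil group representation $\WD(V)$; see \cite[Appendix B]{CDT}. If $V=V_p(A)$ for an abelian variety $A/k$ with potentially good reduction, the same construction gives quasi-isogenies of the geometric special fibre $\bar A$. These induce the Galois action on $V_\ell(A)$ for $\ell\ne p$ \cite{ST}.

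\begin{defi}
A \emph{triple} over $k$ consists of such a $V$, an abelian variety $X/\bar\FF_p$, and a quasi-isogeny $\gamma:X[p^\infty]\to\G(V)$, subject to two conditions.
\begin{enumerate}[(i)]
\item For all $w\in W$, the element $\gamma^{-1}\iota(w)\gamma$ lies in $\End^0(X)$.
\item For $L$ large enough, $X$ has a model over the residue field $\kappa$ of $L$ whose Frobenius corresponds under $\gamma$ to that of $G_\kappa$.
\end{enumerate}
A morphism of triples is a pair $f\in\Hom^0(X,X')$, $g\in\Hom_{G_k}(V,V')$ inducing the same map of $p$-divisible groups. A triple is \emph{polarizable} if the Hodge filtration of $G$ is isotropic for the pairing given by some polarization of $X$.
\end{defi}

An abelian variety $A/k$ with potentially good reduction defines a triple $T(A)$.

\begin{prop}\label{lift}
The functor $T$ is fully faithful on abelian varieties up to isogeny, and its essential image contains every polarizable triple.
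\end{prop}

\begin{proof}
Let $(f,g):T(A)\to T(B)$ be a morphism. Take $L$ so large that both varieties have good reduction and $f$ is defined over $\kappa$. By Tate's theorem, a multiple of $g$ comes from a map of $p$-divisible groups over $\Om_L$, and this map lifts the same multiple of $f$. The Serre--Tate theorem \cite{Mes} and Grothendieck's existence theorem give an element of $\Hom^0(A_L,B_L)$. It is defined over $k$ because it acts on Tate modules by $g$. Faithfulness is clear.

Let $\mathcal X=(V,X,\gamma)$ be polarizable. By (ii), for $L$ large the quasi-isogeny $\gamma$ and the polarization are defined over $\kappa$. After an isogeny of $X$ we may assume that $\gamma$ is an isomorphism. The Serre--Tate theorem then lifts $X$ to a formal abelian scheme with $p$-divisible group $G$. As the Hodge filtration is isotropic, a multiple of the polarization lifts to $G$ \cite{Mes}, and hence to this formal scheme. The formal scheme is therefore algebraic. We obtain $A_1/L$ with $T(A_1)\simeq\mathcal X|_L$.

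It remains to descend to $k$. Put $B=\Res_{L/k}A_1$, so that $B_L=\prod_{\sigma}\sigma A_1$, where $\sigma$ runs over $\Gal(L/k)$. The group $W$ acts on morphisms over $L$ between triples over $k$ by
\[
(f,g)\longmapsto(\iota(w)f\iota(w)^{-1},\,wgw^{-1}).
\]
Since $g$ determines $f$, this action factors through $\Gal(L/k)$. Its invariants are the morphisms over $k$.

Let $s:\mathcal X\to T(B)$ be the sum of the conjugates of the inclusion $A_1\to B_L$. Let $t:T(B)\to\mathcal X$ be the sum of the conjugates of the projection $B_L\to A_1$. The decomposition $V_p(B)=\bigoplus_\sigma\sigma V$ shows that $ts=[L:k]$. By full faithfulness, the idempotent $st/[L:k]$ lies in $\End^0(B)$. Its image $A$ satisfies $T(A)\simeq\mathcal X$.
\end{proof}

\section{Proof of the results}

We begin with facts common to all cases. Let $v$ be a compatible place at which $\pi$ is not special. Put $k=F_v$ and $r=r_v$, and let $R$ be the $E$-span of $r(W)$.

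If $r$ is scalar then $R=E$, and if $r$ is irreducible then $R$ is a quaternion algebra over $E$. Otherwise $R$ is generated by one non-scalar $r(w)$. Its discriminant is totally negative by temperedness, so $R$ is a CM quadratic extension of $E$.

Write $R_\lambda=R\otimes_EE_\lambda$. Compatibility has two consequences.
\begin{itemize}
\item For $\lambda\nmid p$, the algebra $R_\lambda$ embeds in $\D_\lambda$.
\item For $\lambda\mid p$, the representation $V_\lambda|_{G_k}$ is potentially crystalline. The group $\G(V_\lambda)$ has height $4[E_\lambda:\Q_p]$, and $\iota$ extends to an action of $R_\lambda$ commuting with $\D_\lambda$. At each embedding of $E_\lambda$, its Dieudonn\'e module affords $r^{\oplus2}$.
\end{itemize}

Choose $L$ as in Section 4 for $V=\bigoplus_{\lambda\mid p}V_\lambda$. Let $Q=\#\kappa$, and let $\alpha\in R$ be the image of a Frobenius element of $L$. Then $\alpha$ is central in $R$ and acts as the Frobenius of $G_\kappa$. So it is integral above $p$. It is a unit away from $p$, because each $\rho_\lambda$ has compact image. Hence $\alpha$ is a Weil $Q$-number.

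Enlarging $L$ replaces $\alpha$ by a power. We call $v$ \emph{supersingular} if some positive power of $\alpha$ lies in $E$, and in that case we arrange that $\alpha=\sqrt Q\in\Z$. If $v$ is not supersingular, then $R=E(\alpha)$ is a CM field.

\begin{lemma}\label{commutant}
Suppose that $v$ is supersingular. For every $\lambda$, the algebra $R_\lambda$ embeds in the quaternion algebra over $E_\lambda$ with Brauer class $[\D_\lambda]+[B_p\otimes E_\lambda]$.
\end{lemma}

\begin{proof}
For $\lambda\nmid p$ that algebra is $\D_\lambda$. For $\lambda\mid p$ the group $\G(V_\lambda)$ is isoclinic of slope $1/2$, with endomorphism algebra $M_{2[E_\lambda:\Q_p]}(B_p\otimes\Q_p)$. By the double centralizer theorem, the centralizer of $\D_\lambda$ is the quaternion algebra in the statement. It contains $R_\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{split}}

\begin{lemma}\label{cuspidal}
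If $r$ is irreducible, then $R\simeq B_p\otimes E$.
\end{lemma}

\begin{proof}
Let $P\subset I$ be the images of wild inertia and of inertia. They are finite subgroups of $\SL_2(\bar E)$. If $P$ is not cyclic, then $p=2$ and $P$ contains a quaternion group of order $8$. In that case $R=(-1,-1)_E=B_2\otimes E$.

Suppose that $P$ is cyclic. We choose $\zeta\in I$, of prime power order $m>2$, generating a normal subgroup of $r(W)$. If $\#P>2$, let $\zeta$ generate $P$. Otherwise $P$ is central, so $I$ is abelian and hence cyclic. Since $r$ is irreducible, $\#I>2$. We then let $\zeta$ generate a Sylow subgroup of $I$ of order greater than $2$; this order is prime to $p$.

Some $r(w)$ does not commute with $\zeta$. It induces the non-trivial automorphism $\zeta\mapsto\zeta^{-1}$ of $E(\zeta)/E$, so it has trace zero and square $x=-q^{n(w)}$. Thus $R$ is the cyclic algebra $(E(\zeta)/E,x)$. If $p\nmid m$, the action of $w$ on tame inertia gives $\zeta^{-1}=\zeta^{q^{n(w)}}$, that is, $x\equiv1\pmod m$.

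In either case, the local Artin symbol $\Art_\ell(x)\in\Gal(\Q(\zeta)/\Q)$ is trivial for every prime $\ell\neq p$. Since $x<0$, global reciprocity shows that $\Art_p(x)$ is complex conjugation.

For $\lambda\mid\ell$, the Artin symbol of $x\in E_\lambda^\times$ acts on $\zeta$ as $\Art_\ell(x)^{[E_\lambda:\Q_\ell]}$. So $R$ is ramified exactly at the infinite places and at the $\lambda\mid p$ of odd local degree. The same is true of $B_p\otimes E$.
\end{proof}

We now prove the theorem. If $F$ is totally real, a complex conjugation has eigenvalues $1$ and $-1$, so every $\D_\lambda$ is split.

If $\pi_v$ is supercuspidal, then $v$ is compatible and supersingular. Lemmas \ref{commutant} and \ref{cuspidal} give $[B_p\otimes E_\lambda]=[\D_\lambda]+[B_p\otimes E_\lambda]$. Hence every $\D_\lambda$ is split.

If $\pi_v$ is special, then $r_v$ is the twist of $1\oplus q^{n(\cdot)}$ by a character of order at most $2$. For $\lambda\nmid p$, a Frobenius element has distinct rational eigenvalues, so $\D_\lambda$ is split. For $\lambda\mid p$, the isocrystal over $\bar\FF_p$ attached to $V_\lambda$ has two distinct integral slopes of equal multiplicity. The part of either slope $s$ gives a two-dimensional $E_\lambda$-space, namely the kernel of $\varphi-p^s$. The algebra $\D_\lambda$ acts on this space, so it is split.

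Finally, a principal series with trivial central character has even conductor exponent. This gives the last assertion. \qed

\subsection{Proof of Theorem \ref{local} at special places}

Here $\Sigma(\pi)=\emptyset$ by Theorem \ref{split}. It suffices to construct $A'$, and then to take $A=A'^2$ and $D=M_2(E)$. After a quadratic twist we may assume that $\pi_v$ is the Steinberg representation.

By compatibility, $\rho_\lambda|_{G_k}$ is an extension of $E_\lambda$ by $E_\lambda(1)$ whose Kummer class has non-zero valuation. For $\lambda\mid p$ this uses that the kernel of monodromy is weakly admissible, which follows from the Hodge--Tate weights.

Rescale the classes at $\lambda\mid p$ to have valuation $1$. Together they have the form $\varpi\otimes1+u$, where $\varpi$ is a uniformizer and $u\in(1+\varpi\Om_k)\otimes_\Z E$. So a positive multiple of them is the Kummer class of an element $\mathbf q\in k^\times\otimes_\Z\Om_E$ whose valuation is a positive integer.

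The $k^\times$-valued pairing $(a,b)\mapsto(1\otimes\Tr_{E/\Q})(ab\mathbf q)$ on $\Om_E$ is symmetric, and its valuation is positive definite. Hence
\[
A'=(\mathbb G_m\otimes\Om_E)/\Om_E\mathbf q
\]
is an abelian variety \cite{Mum}. Its $\lambda$-adic Tate module is the extension with class $\mathbf q$. For $\lambda\mid p$ this is $\rho_\lambda|_{G_k}$ by construction. For $\lambda\nmid p$ the same holds because $H^1(k,E_\lambda(1))$ is one-dimensional. \qed

\subsection{Proof of Theorem \ref{local} at the other places}

We show that the theorem holds for every totally indefinite $D$ satisfying
\begin{equation}\label{condition}
D_\lambda\simeq\D_\lambda\ \text{ for }\lambda\mid p,\qquad R_\lambda\hookrightarrow D_\lambda\ \text{ for }\lambda\nmid p.
\end{equation}
A totally indefinite algebra ramified exactly at $\Sigma(\pi)$ satisfies \eqref{condition}. Moreover, some algebra always satisfies it. If $R$ is a quaternion algebra, we take $M_2(E)$, by Theorem \ref{split}. If $R$ is a field, we prescribe the ramification above $p$ and, if parity requires it, add one place $\lambda\nmid p$ at which $R_\lambda$ is a field.

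Fix such a $D$. It acts on $V$, and $D\otimes_ER$ acts on $\G=\G(V)$. We first construct an abelian variety $X$ of dimension $2d$ with an action of $D\otimes_ER$, such that $\alpha$ is the Frobenius of a model of $X$. We also construct a $D\otimes_ER$-linear quasi-isogeny $\gamma:X[p^\infty]\to\G$. Then $(V,X,\gamma)$ is a triple with an action of $D$.

\subsubsection*{First case: $v$ is supersingular}
Let $C$ be the quaternion algebra over $E$ of class $[D]+[B_p\otimes E]$. It is totally definite. Let $X$ be the $2d$-th power of a supersingular elliptic curve. The algebra
\[
D\otimes_EC\simeq M_2(B_p\otimes E)\subset M_{2d}(B_p)
\]
acts on $X$.

The algebra $R$ embeds in $C$ at every place. Away from $p$ this is \eqref{condition}, and above $p$ it is Lemma \ref{commutant}. At infinity it holds because $R$ is $E$, a CM field, or $B_p\otimes E$. By the Hasse principle $R$ embeds in $C$, so $D\otimes_ER$ acts on $X$.

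For $\lambda\mid p$, the $\lambda$-parts of $X[p^\infty]$ and $\G$ have slope $1/2$ and the same height. They are therefore isogenous, and by Skolem--Noether they are $D_\lambda$-linearly isogenous. The two resulting embeddings of $R_\lambda$ in the centralizer $C_\lambda$ are conjugate. So $\gamma$ can be chosen to be $R$-linear as well. For $L$ large, $\alpha=\sqrt Q$ is the Frobenius of a model of $X$.

\subsubsection*{Second case: $v$ is not supersingular}
Put $Z=\Q(\alpha)\subset R$. By Honda--Tate theory \cite{Tat71}, there is a simple abelian variety $X_1/\kappa$ with Frobenius $\alpha$. Its endomorphism algebra $\Delta$ is central over $Z$, of degree $e$ say, and $2\dim X_1=e[Z:\Q]$. The invariant of $\Delta\otimes_ZR$ at a place $\mu$ of $R$ is zero if $\mu\nmid p$. If $\mu\mid p$, it is
\[
s_\mu[R_\mu:\Q_p],\qquad\text{where } s_\mu=\ord_\mu(\alpha)/\ord_\mu(Q).
\]

We claim that $D\otimes_ER$ has the same invariants. Away from $p$ it is split, by \eqref{condition}. For $\mu\mid p$, the $\mu$-part $\G_\mu$ of $\G$ is isoclinic of slope $s_\mu$ and height $2[R_\mu:\Q_p]$. The algebra $\End^0(\G_\mu)$ is central simple over $\Q_p$, with invariant $s_\mu$ and degree equal to this height. The centralizer of $R_\mu$ in it is thus a quaternion algebra over $R_\mu$ with invariant $s_\mu[R_\mu:\Q_p]$. This centralizer contains $D\otimes_ER_\mu$, so the two are equal. The claim follows.

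Consequently $(D\otimes_ER)\otimes_Z\Delta^{\rm op}\simeq M_{2e}(R)$. The simple module of this algebra has dimension $t=2[R:Z]/e$ over $\Delta$. It gives a $Z$-linear embedding $D\otimes_ER\hookrightarrow M_t(\Delta)$. We take $X=X_1^t$, which has dimension $[R:\Q]=2d$.

The $\mu$-parts of $X[p^\infty]$ and $\G$ have the same slope and height. By Skolem--Noether they are $D\otimes_ER_\mu$-linearly isogenous, and this gives $\gamma$.

\subsubsection*{The polarization}
Choose a positive involution $*$ of $D$. As $D$ is totally indefinite, $*$ is of orthogonal type. By \cite[Lemma 9.2]{Kot}, some polarization of $X$ has Rosati involution inducing $*$ on $D$.

Let $H$ be the Dieudonn\'e module of $G_\kappa$, with scalars extended to $\bar L$. It is an orthogonal sum of four-dimensional spaces $H_\tau$, indexed by the embeddings $\tau$ of $E$. Write $H_\tau=S\otimes U$, where $S$ is the simple module of $D\otimes_{E,\tau}\bar L$ and $\dim U=2$. The pairing on $H_\tau$ is the product of a symmetric form on $S$ and an alternating form on $U$.

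The Hodge filtration is stable under $D$. By Theorem \ref{known}(1), its $\tau$-part is $S\otimes U^1$ for a line $U^1\subset U$. It is therefore isotropic, and the triple is polarizable.

\subsubsection*{The Tate modules}
Proposition \ref{lift} gives an abelian variety $A/k$ with an action of $D$ and $T(A)\simeq(V,X,\gamma)$. For $\lambda\mid p$ we have $V_\lambda(A)\simeq V_\lambda$, as required.

For $\lambda\nmid p$, the module $V_\lambda(A)=V_\lambda(X)$ is free of rank one over $D_\lambda$. The group $W$ acts on it through $r$ and an embedding $R_\lambda\hookrightarrow D_\lambda^{\rm op}$. Hence $V_\lambda(A)\otimes\bar E_\lambda\simeq r^{\oplus2}\simeq\rho_\lambda^{\oplus2}|_W$. Since $W$ is dense in $G_k$, this isomorphism is $G_k$-equivariant.

If $\Sigma(\pi)=\emptyset$, take $D=M_2(E)$ and let $A'$ be the image of an idempotent of rank one. \qed

\subsection{Proof of Theorem \ref{algorithm}}

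Let $h$ be the class number of $F$. For a place $v$ not dividing the level, write $v^h=(x_v)$, and let $\alpha_v,\beta_v$ be the roots of $X^2-a_vX+q$. Put
\[
c_v=\alpha_v^{12h}+\beta_v^{12h}-x_v^{12}-\bar x_v^{12}\in\Z.
\]

Some $c_v$ is non-zero. Indeed, $v\mapsto x_v^{12}$ is an algebraic Hecke character. If every $c_v$ vanished, then $g\mapsto\Tr\rho_\ell(g^{12h})$ would be a sum of two characters. It would then be constant on the commutator subgroup of $G_F$, whose image is Zariski dense in $\SL_2$. This is impossible.

Fix $v$ with $c_v\ne0$. Let $\ell\in\Sigma(\pi)$ be prime to $6q$, to the level and to the discriminant of $F$. Reduction modulo the maximal ideal of the maximal order of $\D_\ell$ gives a character $\chi:G_F\to\FF_{\ell^2}^\times$. The character $\chi^{\ell+1}$ is cyclotomic, and $\chi+\chi^\ell$ is the reduction of $\Tr\rho_\ell$.

Away from $\ell$, the eigenvalues of inertia are roots of unity of degree at most $2$ over $\Q$. So $\chi^{12}$ is unramified there. Above $\ell$, the representation is crystalline and so comes from a $p$-divisible group. By Raynaud \cite{Ray}, the restriction of $\chi$ to inertia is $\theta^{a+b\ell}$, where $\theta$ is a fundamental character of level two and $a,b\in\{0,1\}$. The value of $\chi^{\ell+1}$ forces $a+b=1$. As $\chi$ extends to the decomposition group, $\ell$ is inert in $F$.

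Class field theory now shows that $\chi^{12}$ sends the ideal $(x_v)$ to $x_v^{12}$ or $\bar x_v^{12}$ modulo $\ell$. Hence $\ell\mid c_v$. This confines $\Sigma(\pi)$ to an explicit finite set.

It remains to test one prime $\ell$. The function $\Tr\rho_\ell\bmod\ell^n$ factors through an extension of degree at most $\ell^{4n}$ with known ramification. As in the Faltings--Serre method, it can be computed by listing these extensions and finding a Frobenius element in each conjugacy class of their compositum.

For $g,g'$ in the image of $\rho_\ell$, the elements $2g-\Tr g$ and $gg'-g'g$ anticommute. Their squares are
\[
y=(\Tr g)^2-4\det g,\qquad z=\det(gg')\,(\Tr[g,g']-2).
\]
Since the image is Zariski dense in $\GL_2$, some pair has $yz\neq0$. For $n$ large the computation finds such a pair and determines the square classes of $y$ and $z$. Then $\D_\ell=(y,z)_{\Q_\ell}$. \qed

\subsection{Proof of the corollaries}

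In Corollary \ref{lehmer}, suppose that $a_v=0$ or $a_v=\pm\sqrt q$. Then $v$ is compatible and supersingular, with $R=E(\sqrt{-1})$ or $R=E(\sqrt{-3})$ respectively. The congruence on $p$ gives $R_\lambda\simeq E_\lambda\times E_\lambda$. By Lemma \ref{commutant} this algebra embeds in $B_p\otimes E_\lambda$. But the latter is a division algebra, since $[E_\lambda:\Q_p]$ is odd. This is a contradiction.

For Corollary \ref{finite}, we first realize $(r_v,N_v)$ by an elliptic curve over $F_v$. If $\pi_v$ is special, a quadratic twist of a Tate curve does this. If $r_v$ is scalar, then $q$ is a square because $E=\Q$. In that case we take a quadratic twist of a lift of a supersingular curve with Frobenius $\sqrt q$. In all other cases Theorem \ref{local} applies.

The Weil--Deligne representation is a locally constant function of the Weierstrass coefficients \cite{Kis99}. Weak approximation therefore gives the required curve over $F$. \qed

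\section{Examples}

\subsection{Forms over $\Q(\sqrt{-23})$}
The three forms studied in \cite{DGP} have levels $\bar{\mathfrak p}_2\mathfrak p_{13}$, $\mathfrak p_2\bar{\mathfrak p}_3$ and $\mathfrak p_2^2\bar{\mathfrak p}_2^3$. None of these is a square. By Theorem \ref{split}, their $2$-adic representations can be taken with values in $\GL_2(\Z_2)$. The preliminary search in \cite{DGP} for two primes controlling the coefficient field can thus be omitted for any rational form of non-square level.

\subsection{Non-vanishing}
Let $f$ be any weight two newform over $\Q(\sqrt{-23})$ with trivial character, non-square level and Hecke field of odd degree. Every prime has a place of odd local degree above it in the Hecke field. So Corollary \ref{lehmer} gives $a_p(f)\neq0$ for every inert prime $p\equiv1\pmod4$ not dividing the level. The inert primes $p\equiv1\pmod4$ are $5,17,37,53,61,\dots$, and they make up one quarter of all primes.

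\end{document}
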